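# The sharp logarithmic gap between the Markov brothers' inequalities in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baran and Białas-Cież proved that the pluricomplex Green function of a compact set in $\mathbb C^N$ is Hölder continuous with exponent $1/m$ if and only if V. Markov's inequality with exponent $m$ holds for derivatives of all orders. We show that, in degree $n$, the orders up to $1+\varepsilon\log n$ suffice, and that for $N\ge2$ and $m>1$ the orders $o(\log n)$ do not. In particular, A. Markov's inequality with exponent $m$ does not imply Hölder continuity with exponent $1/m$. This answers a question left open by Białas-Cież and Pierzchała, and we show that their modulus $r^{1/m}(\log 1/r)^{1-1/m}$ is attained. We also find the optimal bound for higher derivatives on Markov sets, and give counterexamples in $\mathbb R^2$ for every $m\ge2$.

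## 1. Introduction

Let $E\subset\mathbb C^N$ be compact and nonempty. Let $E_r$ be its closed $r$-neighbourhood and $\mathcal P_n$ the space of polynomials of degree at most $n$. Put
$$V_E(z)=\sup\Big\{\tfrac1n\log|P(z)|:\ n\ge1,\ P\in\mathcal P_n,\ \|P\|_E\le1\Big\},\qquad \rho_E(r)=\sup_{E_r}V_E .$$
The set $E$ has the *Hölder continuity property* $\mathrm{HCP}(\gamma)$ if $\rho_E(r)\le Br^\gamma$ for some $B$ and all $0<r\le1$.

Let $M_{n,k}$ be the least constant such that $\|D^\alpha P\|_E\le M_{n,k}\|P\|_E$ whenever $P\in\mathcal P_n$ and $|\alpha|=k$. For $m\ge1$ consider the inequality
$$M_{n,k}\le\Big(\frac{A\,n^m}{k^{m-1}}\Big)^{k},\tag{1}$$
with $A$ independent of $n$ and $k$. The case $k=1$ is *A. Markov's inequality* $\mathrm{AMI}(m)$. Its validity for all $k$ is *V. Markov's inequality* $\mathrm{VMI}(m)$. This agrees with the definition in [1], because $(k/e)^k\le k!\le k^k$.

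### Known results

Baran and Białas-Cież [1, Theorem 2.12] proved that
$$\mathrm{VMI}(m)\iff\mathrm{HCP}(1/m).$$
Białas-Cież and Pierzchała [2, Theorem 1.6] recently solved Pleśniak's problem by proving that $\mathrm{AMI}(m)$ implies
$$\rho_E(r)\le C\,r^{1/m}\big(\log(e/r)\big)^{1-1/m}\qquad(0<r\le 1/2).\tag{2}$$
They removed the logarithm for $N=1$ and for products of planar sets. In those cases, and when $m=1$, the properties $\mathrm{AMI}(m)$, $\mathrm{VMI}(m)$ and $\mathrm{HCP}(1/m)$ therefore coincide. They explicitly left open whether a set in $\mathbb C^N$, $N>1$, that satisfies $\mathrm{AMI}(m)$ with its least exponent $m>1$ has $\mathrm{HCP}(1/m)$.

### New results

Call $\kappa:[1,\infty)\to[1,\infty)$ a *gauge* if $\kappa(1)=1$, $\kappa$ is nondecreasing, and $\kappa(t)/\log(et)$ is nonincreasing. Examples are $\kappa\equiv1$ and $\kappa(t)=1+\varepsilon\log t$ with $0<\varepsilon\le1$. We say that $E$ satisfies $\mathrm{VMI}_\kappa(m)$ if (1) holds for all $n\geq 1$ and $1\le k\le\kappa(n)$. Put
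$$\Omega_\kappa(r)=r^{1/m}\Big(\frac{\log(e/r)}{\kappa(1/r)}\Big)^{1-1/m},\qquad 0<r\le1 .$$

**Theorem 1.** *If $E\subset\mathbb C^N$ satisfies $\mathrm{VMI}_\kappa(m)$, then $\rho_E\le C\,\Omega_\kappa$ on $(0,1]$.*

The case $\kappa\equiv1$ is (2), and our proof of Theorem 1 uses the method of [2]. The main new result is that this bound is attained for every gauge.

**Theorem 2.** *For every $N\ge2$, every $m>1$ and every gauge $\kappa$ there is a compact set $E\subset\mathbb C^N$ satisfying $\mathrm{VMI}_\kappa(m)$ such that, for some $c,C>0$,*
$$c\,\Omega_\kappa(r)\le\rho_E(r)\le C\,\Omega_\kappa(r)\qquad(0<r\le1).$$

For $\kappa\equiv1$ this set satisfies $\mathrm{AMI}(m)$ but neither $\mathrm{HCP}(1/m)$ nor $\mathrm{VMI}(m)$. By (2), it satisfies A. Markov's inequality with no smaller exponent. So the question in [2] has a negative answer, and (2) is optimal up to the constant.

Together, the two theorems give a sharp form of the main theorem of [1].

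**Corollary 3.**

(a) *Let $m\ge1$ and $\varepsilon>0$. A compact set in $\mathbb C^N$ has $\mathrm{HCP}(1/m)$ if and only if (1) holds for all $n$ and $1\le k\le1+\varepsilon\log n$.*

(b) *If $N\ge2$ and $m>1$, then (a) becomes false when $1+\varepsilon\log n$ is replaced by any sequence $k(n)=o(\log n)$.*

Next we determine what A. Markov's inequality implies for higher derivatives. Put
$$\Lambda_{n,k}=n^m\min\Big\{1,\frac{\log(en/k)}{k}\Big\}^{m-1}.$$

**Theorem 4.** *If $E$ satisfies $\mathrm{AMI}(m)$, then $M_{n,k}\le(C\Lambda_{n,k})^k$ for all $1\le k\le n$. For the set of Theorem 2 with $\kappa\equiv1$, also $M_{n,k}\ge(c\Lambda_{n,k})^k$ for all $1\le k\le n$, with $c>0$.*

Pleśniak's problem originally concerned real sets, for which necessarily $m\ge2$. The power of the logarithm in (2) is optimal there too, even for the classical exponent $m=2$.

**Theorem 5.** *For every $N\ge2$ and $m\ge2$ there is a compact set $E\subset\mathbb R^N$ satisfying $\mathrm{AMI}(m)$ such that, for some $c>0$ and a sequence of $r$ tending to $0$,*
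$$\rho_E(r)\ge c\,\frac{r^{1/m}(\log 1/r)^{1-1/m}}{(\log\log 1/r)^{1+1/m}} .$$

We do not know whether the iterated logarithm can be removed for real sets.

The examples exploit a simple discrepancy. A union of very small neighbourhoods of the $q$-th roots of unity controls polynomials of degree at most $q/8$ as well as the whole unit disc does. Its Green function, however, can be of size $(\log q)/q$ in the disc. The use of subharmonic functions with many narrow wells is reminiscent of Sibony's Hartogs domain [5].

## 2. Preliminaries

We write $\Delta$ for the closed unit disc, $\overline D(a,t)$ for other closed discs, and $I=[-1,1]$. The letters $c,C$ denote positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

Every gauge satisfies $\kappa(t)\le\log(et)$, and
$$\kappa(s)\asymp\kappa(t)\quad\text{whenever}\quad\log(es)\asymp\log(et).\tag{3}$$

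We use the following standard facts (see [4, Chapter 5]).

- For $P\in\mathcal P_n$ we have $|P|\le\|P\|_E\,e^{nV_E}$ wherever $V_E$ is finite.
- $V_E$ is the upper envelope of the plurisubharmonic (psh) functions $u\le\log^+|z|+O(1)$ with $u\le0$ on $E$.
- $V_{\Delta^N}(z)=\max_j\log^+|z_j|$.
- If $F\subset\mathbb C$ is compact and $T$ is a polynomial of degree $q\ge1$, then $V_{T^{-1}(F)}=q^{-1}V_F\circ T$.

The formula $V_I(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|$, or equivalently $2\cosh V_I(\zeta)=|\zeta-1|+|\zeta+1|$, gives
$$\log^+|\zeta|\le V_I(\zeta)\le\min\big\{\log(1+2|\zeta|),\ \sqrt{2\operatorname{dist}(\zeta,I)}\big\}.\tag{4}$$

Bernstein's inequality for trigonometric polynomials gives the following sampling property. Here $T_q$ is the Chebyshev polynomial.

**(S)** *Let $f$ be a polynomial in one variable of degree at most $n\le q/8$. If $|f|\le1$ at the $q$-th roots of unity, then $\|f\|_\Delta\le2$. If $|f|\le1$ at the zeros of $T_q$, then $\|f\|_I\le2$.*

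Indeed, in both cases every angle is within $\pi/q$ of a node, so $\|f\|\le1+(\pi n/q)\|f\|$.

**Lemma 6.** *Let $E\subset B(0,3)\subset\mathbb C^2$ be compact and let $A>0$. If $u$ is psh on $\mathbb C^2$, $u\le0$ on $E$ and $u\le A$ on $B(0,9)$, then $u\le AV_E$ on $B(0,9)$.*

*Proof.* Take $\max\{u/A,\log(|z|/3)\}$ on $B(0,9)$ and $\log(|z|/3)$ elsewhere. Since $\log3>1$, this function is psh. It has logarithmic growth and is nonpositive on $E$. ∎

## 3. Proof of Theorem 1

Put
$$g_n(r)=\log\sup\{\|P\|_{E_r}:P\in\mathcal P_n,\ \|P\|_E\le1\},\qquad b(t)=\sup_{E_t}V_{E_{t/2}} .$$
The next lemma is contained in [2, Lemmas 2.1, 2.2 and 3.1]. We recall its proof.

**Lemma 7.** *There is $C=C(E)$ such that, for $n>3N$ and $r,s\in(0,1]$,*
$$n\sup_{E_r}V_{E_s}\le C\big(g_n(r)+\log(n/s)\big).\tag{5}$$
*Moreover, $\rho_E(r)\le\sum_{j\ge0}b(2^{-j}r)$.*

*Proof.* The set $E_s$ is a union of balls of radius $s$, so
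$$\|P(\cdot+h)\|_{E_s}\le(1+|h|/s)^{\deg P}\|P\|_{E_s}.$$
Hence $W=V_{E_s}$ is $(1/s)$-Lipschitz, psh and of logarithmic growth. Fix $y\in E_r$ and put $p=n-3N$. The psh function $\varphi(\xi)=2pW(y+s\xi/(2p))$ is $1$-Lipschitz.

For such a weight, Hörmander's extension theorem [3, Theorem 4.4.3], applied to the subspace $\{0\}$, gives an entire function $f$ with
$$f(0)=e^{\varphi(0)/2},\qquad\int_{\mathbb C^N}|f|^2e^{-\varphi}(1+|\xi|^2)^{-3N}\le C_N .$$
By the mean value inequality, $|f(\xi)|\le C(1+|\xi|)^{3N}e^{\varphi(\xi)/2}$. By Liouville's theorem, $Q(z)=f(2p(z-y)/s)$ belongs to $\mathcal P_n$. It satisfies $Q(y)=e^{pW(y)}$ and $\|Q\|_E\le C(n/s)^{3N}$. Since $p\ge n/(3N+1)$, this proves (5).

For the last assertion, sum the inequalities $V_{E_{t/2}}\le V_{E_t}+b(t)$ over $t=2^{-j}r$. Then use that $V_{E_r}=0$ on $E_r$ and that $V_{E_s}\uparrow V_E$ as $s\downarrow0$. The latter holds because $\|P\|_{E_s}\downarrow\|P\|_E$ for every $P$. ∎

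**Lemma 8.** *Let $1\le k\le n$, $\Lambda>0$ and $0<\varepsilon\le1$. Suppose that $M_{n,k}\le(\varepsilon\Lambda)^k$ and that $M_{n,j}\le\Lambda^j(k/j)^{2mj}$ for $1\le j<k$. Then*
$$g_n(r)\le k\big(2m+\log(1/\varepsilon)\big)+N\varepsilon\Lambda r .$$

*Proof.* Since $(k/j)^j\le e^k$, we have $M_{n,j}\le e^{2mk}\varepsilon^{-k}(\varepsilon\Lambda)^j$ for $0\le j<k$. The inequality $M_{n,j+k}\le M_{n,j}M_{n,k}$ extends this bound to all $j$. Taylor's formula gives $e^{g_n(r)}\le\sum_jM_{n,j}(Nr)^j/j!$, and the claim follows. ∎

*Proof of Theorem 1.* For small $t>0$ put
$$\ell=\log(e/t),\qquad K=\kappa(1/t),\qquad n=\big\lceil(\ell K^{m-1}/t)^{1/m}\big\rceil,\qquad k=\lfloor\kappa(n)\rfloor .$$
Then $\log n\asymp\ell$, so $k\asymp K\le\ell$ by (3). Lemma 8 with $\varepsilon=1$ and $\Lambda=An^m/k^{m-1}$ gives $g_n(t)\le C\ell$. By (5),
$$b(t)\le C\ell/n\le C\,\Omega_\kappa(t).$$
Since $\Omega_\kappa(2^{-j}r)\le(1+j)2^{-j/m}\Omega_\kappa(r)$, Lemma 7 proves the theorem for $r\le r_0$, for some $r_0>0$. For $r_0\le r\le1$ use $\rho_E(r)\le\rho_E(r_0)+\log(r/r_0)$. ∎

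## 4. Proof of Theorem 2

Fix $m>1$. We work in $\mathbb C^2$ with coordinates $(z,w)$. In §§4.1–4.3, all constants and all $o(1)$ terms are uniform in the parameters other than $m$.

### 4.1. One block

Let $L$ be a large power of $2$, let $\ell=\log L$, and let $1\le K\le3\ell$. Let $J$ be the least positive integer with $2^JK\ge\ell$. Then $2^JK\le6\ell$ and $2^{J-1}\le\ell$. Put
$$\omega=\frac{\ell}{L},\qquad d=\frac{\ell^2}{L},\qquad\eta=L^{-(m-1)/2},$$
and for $0\le j\le J$ put
$$q_j=2^{-j}L,\qquad\delta_j=\omega\,(K/q_j)^{m-1}=2^{j(m-1)}\delta_0 .$$
For large $L$ we have
$$\delta_J\asymp\omega^m,\qquad\delta_J\le d/2,\qquad d^m\le1/L,\qquad d^{m-1}\le\eta,\tag{6}$$
$$\log(d/t)=(m-1+o(1))\,\ell\quad\text{uniformly for }\delta_0\le t\le\delta_J .\tag{7}$$

Let $F_0=\Delta$ and
$$F_j=\{w:\ |w^{q_j}-(1-\eta)|\le\eta\},\qquad1\le j\le J .$$
Each $F_j$ lies in $\Delta$ and contains the $q_j$-th roots of unity. Given $a\in\mathbb C$ with $|a|=1+d$, define the *block*
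$$G=\bigcup_{j=0}^J\overline D(a,\delta_j)\times F_j .$$

### 4.2. Polynomial growth near a block

**Proposition 9.** *Let $1\le k\le n$, and suppose that $k\le K$ or $k\le n/L$. If $P\in\mathcal P_n$ and $\|P\|_{\Delta^2\cup G}\le1$, then $|P|\le e^{Ck}$ on the closed bidisc of radius $(k/n)^m$ about any point of $\Delta^2\cup G$.*

*Proof.* Put $\tau=k/n$ and $r=\tau^m\le\tau$. The bound $|P(z,w)|\le\max\{1,|z|,|w|\}^n$ settles the case of a centre in $\Delta^2$. It also settles the case $\tau\ge d/2$, since then $(1+2d+r)^n\le e^{5k}$. So assume that the centre lies in $G$ and that $\tau<d/2$.

*Step 1: sampling.* Let $j_0$ be the largest $j\in\{1,\dots,J\}$ with $q_j\ge8n$, and let $j_0=0$ if there is none. By (S), or trivially if $j_0=0$,
$$|P|\le2\quad\text{on }\overline D(a,\delta_{j_0})\times\Delta .$$
This product contains all the pieces of $G$ with $j\le j_0$. Hence the centre lies in a product $\overline D(a,t)\times F$ on which $|P|\le2$, where $\delta_{j_0}\le t\le\delta_J$ and $F$ is one of $F_0,\dots,F_J$. We claim that
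$$t\ge c\,\omega\min\{\tau,\omega\}^{m-1}.\tag{8}$$
If $j_0=J$, this follows from (6). If $j_0<J$, then $q_{j_0}<16n$. In that case $K/q_{j_0}\ge\tau/16$ when $k\le K$, and $K/q_{j_0}\ge1/L\ge\tau$ when $k\le n/L$. Either way, (8) follows from the definition of $\delta_{j_0}$.

*Step 2: moving $w$.* Let $w\in F$ and $|w'-w|\le r$. We show that $V_F(w')\le2\tau$. This is clear for $F=\Delta$. Let $F=F_j$ with $j\ge1$. By (6) we have $q_jr\le1$, so
$$|(w')^{q_j}-w^{q_j}|\le(1+r)^{q_j}-1\le2q_jr .$$
Using (6) again,
$$V_F(w')=\frac1{q_j}\log^+\frac{|(w')^{q_j}-(1-\eta)|}{\eta}\le\frac{2r}{\eta}=2\tau\,\frac{\tau^{m-1}}{\eta}\le2\tau .$$
Consequently $f(z)=P(z,w')/(2e^{2k})$ satisfies $|f|\le1$ on $\Delta\cup\overline D(a,t)$.

*Step 3: moving $z$.* Since $\|f\|_\Delta\le1$, we have $|f|\le e^{2nd}$ on $\overline D(a,d)$. Also $t+r\le d$. The three circles theorem and (7) give, for $|z-a|\le t+r$,
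$$\log|f(z)|\le\frac{2nd}{\log(d/t)}\log\Big(1+\frac rt\Big)\le Cn\omega\log\Big(1+\frac rt\Big).$$
By (8), $r/t\le C\tau/\omega$ if $\tau\le\omega$, and $r/t\le C(\tau/\omega)^m$ if $\tau\ge\omega$. In both cases $\log(1+r/t)\le C\tau/\omega$. Hence $\log|f(z)|\le Cn\tau=Ck$. ∎

### 4.3. A plurisubharmonic function attached to a block

**Proposition 10.** *Let $a=(1+d)e^{i\theta}$. For large $L$ there are a psh function $u$ on $\mathbb C^2$ and a point $p$ with $\operatorname{dist}(p,G)\le5\delta_0$ such that*

1. *$u\le0$ on $G$ and on $\{z:\operatorname{Re}(e^{-i\theta}z)\le1\}\times\Delta$;*
2. *$u\le C$ on $B(0,9)$;*
3. *$u(p)\ge c\,\omega$.*

*Proof.* We may assume $\theta=0$. Put $\beta=d/\log(d/\delta_0)$. By (7), $\beta=(1+o(1))\,\omega/(m-1)$. Define
$$U(z)=\Big(\operatorname{Re}z-1+\beta\log\Big|\frac{z-1-d}{z-1+d}\Big|\Big)^+\quad\text{for }\operatorname{Re}z>1,$$
and $U(z)=0$ for $\operatorname{Re}z\le1$. The expression in parentheses is subharmonic for $\operatorname{Re}z>1$ and vanishes on the line $\operatorname{Re}z=1$. So $U$ is continuous and subharmonic on $\mathbb C$, and $0\le U(z)\le|z|$.

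We have $\delta_J=o(\beta)$ and $d=\beta\log(d/\delta_0)$. Thus, for $|z-a|\le6\delta_J$, the expression in parentheses equals
$$\beta\Big(\log\frac{|z-a|}{2\delta_0}+o(1)\Big).$$
Since $\log 2<1<\log3$, for large $L$ we obtain
$$U\le\beta(m-1)j\log2\le j\omega\ \text{ on }\overline D(a,\delta_j)\quad(0\le j\le J),\qquad U(a+6\delta_0)\ge\beta .\tag{9}$$

Next define the subharmonic function
$$v(w)=\frac{4}{(m-1)L}\sum_{s=1}^J\log\frac{|w^{q_s}-1|}{2}.$$
Every summand is nonpositive on $\Delta$. Since $\sum_{s\geq 1} q_s\le L$, we have $v(w)\le\frac4{m-1}\log^+|w|$ on $\mathbb C$.

If $w\in F_j$ and $1\le s\le j$, then
$$|w^{q_s}-1|\le2^{j-s}|w^{q_j}-1|\le2\ell\eta .$$
For large $L$ we have $\log(\ell\eta)\le-(m-1)\ell/4$. Therefore
$$v\le-j\omega\ \text{ on }F_j\quad(0\le j\le J).\tag{10}$$
Also $|v(0)|\le CJ/L=o(\omega)$, because $J=O(\log\ell)$.

By (9) and (10), the function $u(z,w)=U(z)+v(w)$ and the point $p=(a+6\delta_0,0)$ have the required properties. ∎

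### 4.4. Assembling the blocks

Fix a large $\nu_0$. For $\nu\ge\nu_0$ let $G_\nu$ be the block with
$$L=8^\nu,\qquad K=\kappa(L^2),\qquad\arg a=\theta_\nu=2^{-\nu}.$$
This choice is allowed, since $K\le1+2\ell\le3\ell$. Write $d_\nu,\omega_\nu,\delta^{(\nu)}$ for the corresponding $d,\omega,\delta_0$. Put
$$E=\Delta^2\cup\bigcup_{\nu\ge\nu_0}G_\nu\subset B(0,3).$$
The blocks accumulate only on $\{1\}\times\Delta$, so $E$ is compact.

*The Markov inequalities.* Let $1\le k\le\kappa(n)$, $P\in\mathcal P_n$ and $\|P\|_E\le1$. Proposition 9 applies to every block. Indeed, if $n\le L^2$ then $k\le K$, and if $n>L^2$ then $k\le\log(en)\le\sqrt n\le n/L$. Cauchy's estimate now gives, for $|\alpha|=k$,
$$\|D^\alpha P\|_E\le k!\,e^{Ck}(n/k)^{mk}\le\big(e^Cn^m/k^{m-1}\big)^k .$$
So $E$ satisfies $\mathrm{VMI}_\kappa(m)$, and $\rho_E\le C\,\Omega_\kappa$ by Theorem 1.

*The lower bound.* If $\mu\ne\nu$, then $2^{-\mu-1}\le|\theta_\mu-\theta_\nu|\le1$. Since $d_\mu=O(\mu^28^{-\mu})$ and $\nu_0$ is large, every $(z,w)\in G_\mu$ satisfies
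$$\operatorname{Re}(e^{-i\theta_\nu}z)\le\cos(2^{-\mu-1})+2d_\mu\le1 .$$
Hence the function that Proposition 10 attaches to $G_\nu$ is nonpositive on all of $E$. Lemma 6 gives
$$\rho_E(5\delta^{(\nu)})\ge c\,\omega_\nu .$$

We have $\delta^{(\nu)}\to0$, and $\delta^{(\nu+1)}\asymp\delta^{(\nu)}$ by (3). Given a small $r$, take the least $\nu$ with $5\delta^{(\nu)}\le r$. Then $r\asymp\delta^{(\nu)}$. In terms of the parameters of $G_\nu$, we have $\log(e/r)\asymp\ell$ and $\kappa(1/r)\asymp K$. Therefore
$$\Omega_\kappa(r)\asymp\omega^{1/m}(K/L)^{1-1/m}(\ell/K)^{1-1/m}=\omega\le C\rho_E(r).$$
The bound extends to all $r\le1$, because $\rho_E$ is nondecreasing and $\Omega_\kappa$ is bounded. This proves Theorem 2 for $N=2$.

For $N>2$ take $E\times\Delta^{N-2}$. Moving the extra variables by $(k/n)^m$ costs a factor of at most $e^k$, so the polydisc bound and $\mathrm{VMI}_\kappa(m)$ persist. The lower bound persists because $V_{E\times\Delta^{N-2}}(p,0)\ge V_E(p)$. ∎

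### 4.5. Proof of Corollary 3

(a) Necessity is part of the theorem of [1]. For sufficiency, assume $\varepsilon\le1$ and apply Theorem 1 with $\kappa(t)=1+\varepsilon\log t$.

(b) For each $\varepsilon>0$ choose $C_\varepsilon\ge1$ such that $k(n)\le C_\varepsilon+\varepsilon\log(en)$ for all $n$. Then
$$\kappa(t)=\min\Big\{\log(et),\ \inf_{\varepsilon>0}\big(C_\varepsilon+\varepsilon\log(et)\big)\Big\}$$
is a gauge, $\kappa(t)=o(\log t)$, and $k(n)\le\kappa(n)$ for all large $n$. The set of Theorem 2 satisfies (1) for $k\le k(n)$, after enlarging $A$ to cover finitely many $n$. It does not have $\mathrm{HCP}(1/m)$, since $\Omega_\kappa(r)/r^{1/m}\to\infty$ as $r\to0$. ∎

## 5. Proof of Theorem 4

Let $\Omega(r)=r^{1/m}(\log(e/r))^{1-1/m}$. For real $p\in[1,n]$ put
$$r_p=(p/n)^m\big(\log(en/p)\big)^{1-m}\le1 .$$
Then $\log(e/r_p)\asymp\log(en/p)$, so $n\,\Omega(r_p)\asymp p$.

*Upper bound.* Iteration gives $M_{n,k}\le(An^m)^k$. Cauchy's estimate and Theorem 1 give
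$$M_{n,k}\le k!\,(\sqrt N/r_k)^ke^{n\rho_E(r_k)}\le(Ck/r_k)^k .$$
Together these yield $M_{n,k}\le(C_1\Lambda_{n,k})^k$ for some constant $C_1$.

*Lower bound.* Now assume also that $\rho_E\asymp\Omega$. Testing with $z_1^n$ and using $n!/(n-k)!\ge(n/e)^k$ gives
$$M_{n,k}\ge(cn)^k.\tag{11}$$
So we may assume $n>3N$. Put $p=\max\{k,\log(en)\}$ and $\Lambda=C_1\Lambda_{n,k}$. Then $\Lambda\asymp p/r_p$. This is clear if $p=k$. Otherwise $p/2\le\log(en/p)\le p$, and both sides are comparable to $n^m$.

Define $\varepsilon\in(0,1]$ by $M_{n,k}=(\varepsilon\Lambda)^k$. By (11), $\varepsilon\ge c_0r_p$ for a constant $c_0\in(0,1]$. We must bound $T=c_0/\varepsilon$ from above, and may assume $T\ge1$. Put $r=Tr_p\le1$.

For $1\le j<k$ we have $\log(en/j)\le(k/j)\log(en/k)$, and hence $\Lambda_{n,j}\le(k/j)^{2m}\Lambda_{n,k}$. So Lemma 8 applies and gives $g_n(r)\le Cp\log(eT)$.

Take $s=n^{-2m}$. Then $n\rho_E(s)\le C$ and $V_E\le V_{E_s}+\rho_E(s)$. By (5),
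$$n\rho_E(r)\le C\big(g_n(r)+\log(en)\big)\le Cp\log(eT).$$
On the other hand, $\log(e/r_p)\le\log(eT)\log(e/r)$, so
$$n\rho_E(r)\ge c\,n\,\Omega(Tr_p)\ge c\,p\,T^{1/m}/\log(eT).$$
Thus $T^{1/m}\le C\log^2(eT)$, which bounds $T$. ∎

## 6. Proof of Theorem 5

It suffices to treat $N=2$ and then multiply by $I^{N-2}$. Fix $m\ge2$. Constants in this section depend only on $m$, and the parameters of §4 are discarded.

**Lemma 11.** *Let $f$ be a polynomial with $|f|\le1$ on $[x_0-h,x_0+h]$ and $|f|\le e^A$ on $\overline D(x_0,2h)$, where $A\ge1$. Then $|f'|\le2eA^2/h$ on $[x_0-h,x_0+h]$.*

*Proof.* Rescale so that $x_0=0$ and $h=1$. The ellipse $\{V_I\le1\}$ lies in $\overline D(0,2)$, so $\log|f|\le AV_I$ on it by the maximum principle. By (4), $|f|\le e$ within distance $1/(2A^2)$ of $I$. Apply Cauchy's estimate. ∎

### 6.1. One real block

Let $k$ be a large even integer, $\lambda=\log k$ and $q=\lceil2m\rceil$. Put
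$$L=k^{qk},\quad\omega=\frac kL,\quad\sigma=\frac{k^2}L,\quad d=\sigma^m,\quad h=\frac{\lambda^2}{L^m},\quad\delta=kh,$$
$$H=\log(\sigma^2/\delta),\qquad a=(\sigma H/\lambda)^2 .$$
We have $d/\delta=k^{2m-1}/\lambda^2$ and $\sigma^2\ge d$. Hence, for large $k$,
$$k^2\le d/\delta\le k^q/2,\qquad2\lambda\le H\le m\log L,\qquad a\ge4d,\qquad H\le\log(a/\delta)\le3H.\tag{12}$$
Also $a\to0$ and $a^2=o(\omega)$ as $k\to\infty$.

Let $S=[a-2d,a+2d]\subset[a/2,3a/2]$, and for $x\in S$ let
$$\eta(x)=\max\{1,|x-a|/\delta\}^{-k}.$$
By (12), $1/L\le\eta\le1$. The function $\log\eta$ is $(1/h)$-Lipschitz. Define
$$R=[-1,0]\times I,\qquad G=\big\{(x,y)\in S\times I:\ |y|\ge\tfrac12\ \text{ or }\ |T_L(y)|\le\eta(x)\big\}.$$

**Lemma 12.** *Let $f$ be a polynomial of degree at most $n$ with $|f|\le1$ on $[-1,0]\cup[a-t,a+t]$, where $\delta\le t\le2d$. Then*
$$\log|f(z)|\le Cn\,(d+|z-a|)^{1/m}\qquad(z\in\mathbb C).\tag{13}$$
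*If $t\ge d$, then also $|f'|\le Cn^m$ on $[a-t,a+t]$.*

*Proof.* By (4),
$$\log|f(z)|\le n\min\{2\sqrt{|z|},\log(3+4|z|)\}\le Cn|z|^{1/m}.$$
This gives (13) for $|z-a|\ge a$. On the circle $|z-a|=a$ it gives $\log|f|\le3n\sqrt a$, while $V_I((z-a)/\delta)\ge H$ there. Apply the maximum principle in the disc with $[a-\delta,a+\delta]$ removed. For $|z-a|\le a$ we get
$$\log|f(z)|\le\frac{3n\sigma}{\lambda}V_I\Big(\frac{z-a}{\delta}\Big)\le\frac{3n\sigma}{\lambda}\Big(q\lambda+\log\Big(1+\frac{|z-a|}{d}\Big)\Big).$$
This implies (13), because $\sigma=d^{1/m}$.

Let $t\ge d$. If $n\sigma\le1$, then $d\le n^{-m}$, and we use (13) with Cauchy's estimate on discs of radius $n^{-m}$. If $n\sigma>1$, then (13) and Lemma 11 give $|f'|\le C(n\sigma)^2/d=Cn^2\sigma^{2-m}\le Cn^m$. ∎

**Proposition 13.** *If $P\in\mathcal P_n$ and $\|P\|_{R\cup G}\le1$, then $|\nabla P|\le Cn^m$ on $R\cup G$.*

*Proof.* On $R$ use the classical Markov inequality. Let $(x,y)\in G$.

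If $|y|\ge\frac12$, use Lemma 12 with $t=2d$ horizontally, and the classical inequality on a vertical segment of length $\frac12$.

If $n\le L/8$, then $|P|\le2$ on $S\times I$ by (S), because $G$ contains $S\times T_L^{-1}(0)$. The same two inequalities then apply to $P/2$.

So assume $|y|<\frac12$ and $n>L/8$. Then $|T_L(y)|\le\eta(x)$. For every $\xi\in S$, the vertical section of $G$ at $\xi$ contains $T_L^{-1}([-\eta(\xi),\eta(\xi)])$. Hence
$$\log|P(\xi,w)|\le\frac nL\,V_I\Big(\frac{T_L(w)}{\eta(\xi)}\Big)\qquad(\xi\in S,\ w\in\mathbb C).\tag{14}$$

*The vertical derivative.* On the disc $|w-y|\le n^{-2}\le64L^{-2}$, the formula $T_L(w)=\cos(L\arccos w)$ gives $|T_L'|\le CL$. Since $\eta\ge1/L$, on this disc $T_L(w)/\eta(x)$ lies within $CL^2/n^2$ of $I$. By (4) and (14), $|P(x,w)|\le C$ there. Thus $|\partial_2P(x,y)|\le Cn^2$.

*The horizontal derivative.* Put $f=P(\cdot,y)$ and $t=\max\{\delta,|x-a|\}$. Then $|f|\le1$ on $[-1,0]\cup[a-t,a+t]$. By Lemma 12 we may assume $t<d$.

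For $\xi\in S$, (4) and (14) give
$$\log|f(\xi)|\le\frac nL\log\Big(1+\frac{2\eta(x)}{\eta(\xi)}\Big)\le\frac nL\Big(2+\min\Big\{\frac{|\xi-x|}h,\log L\Big\}\Big).$$
For $\xi\in\mathbb R\setminus S$ we have $|\xi-x|\ge d$, so (13) gives $\log|f(\xi)|\le Cn|\xi-x|^{1/m}$.

In each half-plane, $\log|f|$ is bounded above by the Poisson integral of its values on $\mathbb R$. Let $z$ be nonreal with $|z-x|\le3h$. The Poisson kernel at $z$ has mass one and is at most $4h/|\xi-x|^2$ for $|\xi-x|\ge6h$. Therefore
$$\log|f(z)|\le\frac{Cn}{L}\Big(1+\int_6^\infty\frac{\min\{s,\log L\}}{s^2}\,ds\Big)+Cnh\,d^{1/m-1}\le\frac{Cn\lambda}{L}.$$
Here we used $\log\log L\le2\lambda$ and $hd^{1/m-1}=\lambda^2k^{2-2m}/L\le1/L$. By continuity, the bound holds on all of $\overline D(x,3h)$.

Apply Lemma 11 to a subinterval of $[a-t,a+t]$ of length $2h$ that contains $x$. It gives
$$|f'(x)|\le\frac{Cn^2\lambda^2}{L^2h}=Cn^2L^{m-2}\le Cn^m .\qquad∎$$

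### 6.2. A plurisubharmonic function attached to a real block

Put $b=\log(a/(2\delta))$. For $z\notin(-\infty,a/2]$ let $s=\sqrt{2z/a-1}$, with $\operatorname{Re}s>0$, and set
$$\phi(z)=b\operatorname{Re}s+\log\Big|\frac{s-1}{s+1}\Big|=b(\operatorname{Re}s-1)+\log\frac{|z-a|}{\delta}-2\log|s+1| .$$
The function $\phi$ is subharmonic and tends to $0$ on the slit. So $U=\frac\omega2\phi^+$, extended by $0$ on the slit, is subharmonic on $\mathbb C$. For large $k$ it has three properties.

(i) *$U(z)\le7\lambda/k$ for $|z|\le9$.* Indeed, there $U\le\frac\omega2\,b\sqrt{19/a}$, and $b\le3H$ by (12).

(ii) *$U(x)\le\omega\log^+(|x-a|/\delta)=-L^{-1}\log\eta(x)$ for $x\in S$.* For $x\le a$ this follows from $0\le s\le1$. For $x\ge a$ we have $0\le s-1\le t$, where $t=(x-a)/a\le1$. Convexity of the exponential gives
$$bt\le\log(1+te^b)=\log\Big(1+\frac{x-a}{2\delta}\Big)\le\log2+\log^+\frac{x-a}{\delta}.$$
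Since $2\log|s+1|\ge\log4$, we get $\phi(x)\le2\log^+((x-a)/\delta)$.

(iii) *$U(a+12\delta)\ge\omega/2$.* Indeed, $\delta/a\to0$ and $b\delta/a\to0$, so $\phi(a+12\delta)\to\log3>1$.

Now define the psh function
$$u(z,w)=U(z)+\frac1L\log|T_L(w)|-\operatorname{Re}(z^2+w^2).$$
It is bounded above on $B(0,9)$ by an absolute constant. By the definition of $U$, (i) and (ii), we have $u(x,y)\le0$ at every $(x,y)\in I^2$ that satisfies at least one of the conditions
$$x\le a/2;\qquad x^2+y^2\ge7\lambda/k;\qquad x\in S\ \text{ and }\ |T_L(y)|\le\eta(x).\tag{15}$$
Since $L$ is even, $|T_L(0)|=1$. By (iii) and $a^2=o(\omega)$, for large $k$,
$$u(a+12\delta,0)\ge\omega/4,\qquad\text{while}\quad(a,0)\in G.\tag{16}$$

### 6.3. Assembling the real blocks

Choose large even integers $k_1<k_2<\cdots$ inductively, with blocks $G_\nu$ and parameters $a_\nu,\delta_\nu,\omega_\nu$. With $a_0=1$, require
$$3a_\nu\le a_{\nu-1},\qquad\frac{7\log k_\nu}{k_\nu}\le\frac{a_{\nu-1}^2}{4}.$$
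The set $E=R\cup\bigcup_\nu G_\nu\subset I^2$ is compact, because the blocks accumulate only on $\{0\}\times I$. It satisfies $\mathrm{AMI}(m)$ by Proposition 13.

Fix $\nu$. Every point of $E$ satisfies one of the conditions (15) for the $\nu$-th block:

- the first holds on $R$ and on $G_\mu$ for $\mu>\nu$;
- the second holds on $G_\mu$ for $\mu<\nu$, and on the part of $G_\nu$ where $|y|\ge\frac12$;
- the third holds on the rest of $G_\nu$.

Lemma 6 and (16) therefore give $\rho_E(12\delta_\nu)\ge c\,\omega_\nu$.

Finally, for each block,
$$\omega=\delta^{1/m}k^{1-1/m}\lambda^{-2/m},\qquad\log(1/\delta)\asymp k\lambda,\qquad\log\log(1/\delta)\asymp\lambda .$$
Hence
$$\omega\asymp\delta^{1/m}(\log1/\delta)^{1-1/m}(\log\log1/\delta)^{-1-1/m},$$
and Theorem 5 follows with $r=12\delta_\nu$. ∎
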